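\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Explicit displacement bounds for the self-repelling Brownian polymer and the true self-avoiding walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain explicit sublinear bounds on the displacement of the two standard self-repelling motions. The bounds hold at every interaction strength, starting from the empty environment. With very high probability, the self-repelling Brownian polymer in dimension $d\ge3$ stays within distance $T/(\log T)^{c}$ of the origin up to time $T$, and the true self-avoiding walk on $\Z^d$, $d\ge2$, stays within distance $n/(\log\log\log n)^{c}$ for $n$ steps. One ingredient is an estimate on the number of contacts between an arbitrary path and its image in a random mirror.
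\end{abstract}

\section{Introduction}

The true self-avoiding walk was proposed in 1983 by Amit, Parisi and Peliti \cite{APP} as a model of a walker who prefers the places it has visited least. Its continuum counterpart, the self-repelling Brownian polymer, goes back to \cite{NRW,DR}. Renormalisation arguments predict that both are diffusive for $d\ge3$, with a logarithmic correction for $d=2$. Upper bounds are difficult even far above this scale, because the process is pushed forward by its own trail.

Let $V:\R^d\to\R$ be a radial Schwartz function with non-negative Fourier transform, for instance any positive multiple of $e^{-|x|^2}$, and put $f=-\nabla V$. The \emph{self-repelling Brownian polymer} is the solution of
\begin{equation}\label{eq:sde}
dX_t=dB_t+b_t(X)\,dt,\qquad b_t(X)=\int_0^t f(X_t-X_s)\,ds,\qquad X_0=0,
\end{equation}
where $B$ is a standard Brownian motion.

\begin{theorem}\label{thm:polymer}
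Let $d\ge3$ and let $V$ be as above. For all sufficiently large $T$,
\[
\PP\Big[\max_{t\le T}|X_t|\ge \frac{T}{(\log T)^{1/(13d^2)}}\Big]\le \exp(-T^{2/3}).
\]
\end{theorem}

The \emph{true self-avoiding walk} with parameter $\beta>0$ is the nearest-neighbour process on $\Z^d$ with $S_0=0$ and
\begin{equation}\label{eq:tsaw}
\PP[S_{t+1}=y\mid S_0,\dots,S_t]=\frac{e^{-\beta\ell_t(y)}}{\sum_{z\sim S_t}e^{-\beta\ell_t(z)}}\quad\text{for }y\sim S_t,
\end{equation}
where $\ell_t(y)=\#\{s\le t:S_s=y\}$.

\begin{theorem}\label{thm:walk}
Let $d\ge2$ and $\beta>0$. For all sufficiently large $n$,
\[
\PP\Big[\max_{t\le n}|S_t|\ge \frac{n}{(\log\log\log n)^{1/12}}\Big]\le \exp(-n^{2/3}).
\]
\end{theorem}

By the Borel--Cantelli lemma, both displacement bounds hold almost surely at all large times. They are far from the predicted exponent $1/2$, and our method does not cover the polymer in the plane.

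In one dimension, T\'oth \cite{To} proved limit theorems for the walk with bond repulsion. Most later progress concerns a stationary version of the problem, in which the process starts in a particular random environment. Tarr\`es, T\'oth and Valk\'o \cite{TTV} introduced this approach for $d=1$. Horv\'ath, T\'oth and Vet\H o \cite{HTV} proved diffusive limits for $d\ge3$. For $d=2$, see the bounds of T\'oth and Valk\'o \cite{TV} and the weak coupling limit of Cannizzaro and Giles \cite{CG}. As pointed out in \cite{HTV}, these methods do not apply to the empty initial environment. For that case, Durrett and Rogers \cite{DR} proved a linear upper bound when $f$ has compact support. To our knowledge, Theorems~\ref{thm:polymer} and~\ref{thm:walk} give the first explicit sublinear rates for either model in these dimensions at arbitrary interaction strength.

The uniform self-avoiding walk, which is a different model, was shown to be sub-ballistic by Duminil-Copin and Hammond \cite{DH}. Explicit rates were obtained on the hexagonal lattice by Krachun and Panagiotis \cite{KP}, and on $\Z^d$ in \cite{APPP}. Those arguments use the fact that forgetting the interaction between two parts of a walk can only increase its weight. This is false for \eqref{eq:sde} and \eqref{eq:tsaw}.

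To prove Theorem~\ref{thm:polymer} we fold the path along a hyperplane. A fast path of duration $n$ can be folded at about $n$ heights, and the height can be read off from the folded path. The price is exponential in the interaction between the two sheets. This interaction is small for most hyperplanes (Lemma~\ref{lem:mirror}), so fast stretches are polynomially unlikely. Reflecting parts of a path goes back to Hammersley and Welsh \cite{HW}. Weighing a polynomial gain per slab against a loss exponential in the number of visits to a hyperplane, chosen by averaging, is a technique of \cite{KP}.

The lattice has too few mirrors for this argument. Instead we show that if the walk can run straight for a long time, then it can also start such a run sideways. A run depends on its past through a few strands crossing a hyperplane, as in the crossing sequences of Hennie \cite{He}. These strands must be reconnected. Doing so step by step would give a recursion of tower type, so we reconnect them using the runs found at smaller scales.

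\section{Preliminaries}

We write $x_1,\dots,x_d$ for the coordinates of a point $x$, and $B(x,r)$ for the closed Euclidean ball. The constants $c,C>0$ depend only on $d$ and on $V$ or $\beta$, and may change from line to line.

\subsection{Two estimates for the polymer}

Since $f$ is bounded and Lipschitz, \eqref{eq:sde} has a unique solution for every continuous driving path. Let $(\mathcal F_t)$ be the filtration of $B$. For an integer $i\ge0$, let $q_i$ be the least number of intervals in a partition of $[i,i+1]$ such that the image of each interval under $X$ has diameter at most $1$. In particular, $X[i,i+1]$ has diameter at most $q_i$.

\begin{lemma}\label{lem:energy}
There is $A<\infty$ such that $\PP[\sum_{i<T}q_i^2>AT]\le 2e^{-T}$ for every integer $T\ge1$.
\end{lemma}

\begin{proof}
Write $b_t=b_t(X)$ and $Q=\int_0^T|b_t|^2dt$. It\^o's formula gives
\[
\int_0^TV(X_T-X_s)\,ds=TV(0)-\int_0^Tb_t\cdot dB_t-Q+\frac14\int_0^T\!\!\int_0^T\Delta V(X_t-X_s)\,ds\,dt.
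\]
Since $\widehat V\ge0$, the double integral is non-positive and $|V|\le V(0)$. Hence
\[
Q/2\le 2TV(0)-\int_0^T b_t\cdot dB_t-Q/2,
\]
and the exponential supermartingale yields $\EE[e^{Q/2}]\le e^{2TV(0)}$.

Define $q_i'$ like $q_i$, with $2B$ in place of $X$. These variables are i.i.d. The exit time $\sigma$ of $B$ from $B(0,1/4)$ satisfies $\EE[e^{-\lambda\sigma}]\le Ce^{-c\sqrt\lambda}$. Thus $\PP[q_i'>k]\le e^\lambda C^ke^{-ck\sqrt\lambda}$, and optimising over $\lambda$ shows that $q_i'$ has Gaussian tails. Taking a common refinement of partitions gives $q_i\le q_i'+1+2\int_i^{i+1}|b_t|dt$. So $\sum q_i^2\le C\sum (q_i')^2+CQ$, and the lemma follows from the exponential Markov inequality.
\end{proof}

\begin{lemma}\label{lem:girsanov}
Let $Y$ be a continuous adapted process that equals $X$ on $[0,t_0]$ and satisfies
\[
dY_t=dB'_t+(b_t(Y)+h_t)\,dt\quad\text{on }[t_0,t_1],
\]
where $B'$ is an $(\mathcal F_t)$-Brownian motion and $h$ is progressively measurable. For every $M>0$ and every Borel set $\mathcal A$ of paths on $[0,t_1]$,
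\[
\PP\Big[Y\in\mathcal A,\ \int_{t_0}^{t_1}|h_t|^2dt\le M\ \Big|\ \mathcal F_{t_0}\Big]\le e^{M/2}\,\PP[X\in\mathcal A\mid\mathcal F_{t_0}]^{1/2}.
\]
\end{lemma}

\begin{proof}
Condition on $\mathcal F_{t_0}$. Let $\tilde h$ equal $h$ until $\int|h|^2$ exceeds $M$, and vanish afterwards. Let $\tilde Y$ continue $X[0,t_0]$ by solving \eqref{eq:sde} with driving path $B'+\int\tilde h$. Then $\tilde Y=Y$ when $\int|h|^2\le M$.

Put $Z=\exp(-\int\tilde h\cdot dB'-\frac12\int|\tilde h|^2)$. By Girsanov's theorem, $\EE[Z\mathbf 1_{\tilde Y\in\mathcal A}]=\PP[X\in\mathcal A]$. Moreover $\EE[Z^{-1}]\le e^M$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Bridges and wires}

The \emph{weight} of a finite lattice path is the product of the factors \eqref{eq:tsaw} along it. It is invariant under lattice isometries. The factor of a step from $x$ depends only on the earlier visits to the neighbours of $x$. Moreover,
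\begin{equation}\label{eq:ell}
\text{a step to a site visited $k$ times before has factor at least } e^{-\beta k}/(2d).
\end{equation}

\begin{definition}
A \emph{bridge} of height $g\ge1$ is a path from $0$ to $\{x_1=g\}$ inside $\{0\le x_1\le g\}$ that visits each hyperplane $\{x_1=i\}$ with $i\le2$ or $i\ge g-2$ at most once. A \emph{$g$-wire} is a bridge that ends at $ge_1$ and whose sites satisfy
\[
|(x_2,\dots,x_d)|\le\tfrac14\min(x_1,g-x_1).
\]
We write $W(g)$ for the total weight of $g$-wires. Isometric images of wires are also called wires. A site of a wire is \emph{inner} if its distance to both ends is at least $2$.
\end{definition}

A wire visits each site within distance $2$ of its ends at most once. When two bridges are concatenated, only the first factor of the second bridge changes, and by \eqref{eq:ell} it does not decrease. In particular,
\begin{equation}\label{eq:double}
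W(2g)\ge W(g)^2,\qquad W(1)=1/(2d).
\end{equation}

\begin{lemma}\label{lem:grid}
If two $g$-wires are laid along distinct edges of the grid $g\Z^d$, then no inner site of the first is within distance $1$ of the second.
\end{lemma}

\begin{proof}
We may assume that $g\ge4$. Each wire stays within $g/8$ of its edge, which settles the case of disjoint edges. The case of adjacent collinear edges is immediate. Suppose that the edges are $[0,ge_1]$ and $[0,ge_2]$, and that $x,x'$ are sites of the respective wires with $|x-x'|\le1$. Then
\[
x_1\le x_2'/4+1\le (x_1/4+1)/4+1.
\]
So $x_1\le1$, and $x$ is not inner.
\end{proof}

\section{Displacement of the Brownian polymer}

Throughout this section, $d\ge3$.

\subsection{Contacts with a mirror image}

A \emph{mirror} is a pair $H=(u,a)$, where $u$ is a unit vector and $a\in\R$. We also write $H$ for the hyperplane $\{x\cdot u=a\}$, and $Rx=x+2(a-x\cdot u)u$ for the reflection in it. Let $\mu$ be the product of the uniform probability measure in $u$ and Lebesgue measure in $a$. By polar coordinates, for every $x$ and every measurable $G\ge0$,
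\begin{equation}\label{eq:polar}
\int G(Rx)\,d\mu=c_d\int_{\R^d}G(y)\,|y-x|^{1-d}\,dy.
\end{equation}
Put $\psi(x)=(1+|x|)^{-d-1}$.

\begin{lemma}\label{lem:mirror}
Let $z_1,\dots,z_N\in\R^d$ satisfy $|z_{k+1}-z_k|\le1$, and let $I(H)=\sum_{k,l}\psi(Rz_k-z_l)$. For every $\lambda\ge1$,
\[
\mu\{H:I(H)>\lambda\}\le CN\lambda^{-1/3}.
\]
\end{lemma}

\begin{proof}
Put $\theta=\lambda^{2/3}$, $\nu=\sum_k\delta_{z_k}$ and
\[
\rho_k=\min\{\rho\ge1:\ \nu(B(z_k,r))\le\theta r\text{ for all }r\ge\rho\}.
\]
Call $k$ \emph{heavy} if $\rho_k>1$. In that case $\nu(B(z_k,\rho_k))\ge\theta\rho_k$. Choosing greedily by decreasing radius, we find disjoint heavy balls $B(z_j,\rho_j)$, $j\in J$, such that every heavy ball meets one of them whose radius is at least its own. By disjointness, $\sum_{j\in J}\rho_j\le N/\theta$.

Call $H$ \emph{exceptional} if $|Rz_k-z_l|\le\rho_k$ for some heavy $k$ and some $l$. Then for some $j\in J$, the point $Rz_j$ belongs to $\Omega_j=\bigcup_lB(z_l,3\rho_j)$. We claim that
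\begin{equation}\label{eq:volume}
\operatorname{vol}(\Omega_j\cap B(z_j,r))\le C\theta r\rho_j^{d-1}\qquad\text{for }r\ge\rho_j.
\end{equation}
Take a maximal $3\rho_j$-separated family among the points $z_l\in B(z_j,4r)$. The balls of radius $\rho_j$ around these points are disjoint and lie in $B(z_j,5r)$. Each has $\nu$-mass at least $\rho_j$, since the steps have length at most $1$ and $\rho_j\le N$. The family therefore has at most $5\theta r/\rho_j$ members. The balls of radius $6\rho_j$ around them cover $\Omega_j\cap B(z_j,r)$, which proves \eqref{eq:volume}.

Let $r_j=\theta^{1/(d-1)}\rho_j$. By \eqref{eq:polar} and \eqref{eq:volume},
\[
\mu\{Rz_j\in\Omega_j\}\le Cr_j+C\theta\rho_j^{d-1}\sum_{i\ge0}(2^ir_j)^{2-d}\le Cr_j\le C\theta^{1/2}\rho_j.
\]
Thus the exceptional mirrors have measure at most $CN\theta^{-1/2}=CN\lambda^{-1/3}$.

For any other mirror, $\psi(Rz_k-z_l)\le C(\rho_k+|Rz_k-z_l|)^{-d-1}$ for all $k,l$. By \eqref{eq:polar}, the $\mu$-integral of the right-hand side is at most $C(\rho_k+|z_k-z_l|)^{1-d}$. Summing over dyadic shells and using $d\ge3$,
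\[
\sum_l(\rho_k+|z_k-z_l|)^{1-d}\le C\theta\sum_{i\ge0}(2^i\rho_k)^{2-d}\le C\theta.
\]
So the integral of $I$ over the non-exceptional mirrors is at most $C\theta N$. Markov's inequality completes the proof.
\end{proof}

\subsection{Polynomial decay for fast blocks}

Let $n$ be a large integer and $K=(\log n)^{1/(12d^2)}$. For a block $[t_0,t_1]$, with $t_0$ an integer and $t_1=t_0+n$, define
\[
\Delta=\max_{t\le t_1}X_t\cdot e_1-\max_{t\le t_0}X_t\cdot e_1,\qquad E=\sum_{t_0\le i<t_1}q_i^2 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\Delta\le\operatorname{diam}X[t_0,t_1]\le\sum_{t_0\le i<t_1} q_i\le\sqrt{nE}.
\end{equation}
The block is \emph{fast} if $\Delta>n/K$ and $E\le K^2n$.

\begin{lemma}\label{lem:fast}
If $n$ is large enough and $t_0\le n^4$, then $\PP[\,[t_0,t_1]\text{ is fast}\mid\mathcal F_{t_0}]\le n^{-1/3}$.
\end{lemma}

\begin{proof}
Condition on $\mathcal F_{t_0}$ and translate space so that $X_{t_0}=0$. Let $a_0=\max_{t\le t_0}X_t\cdot e_1\ge0$.

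\emph{The folded process.} Fix a mirror $(u,a)$ with $a>0$. For $t\ge t_0$ put $\zeta_t=X_t\cdot u-a$. Let $L_t$ be the local time of $\zeta$ at $0$ accumulated since $t_0$, with $L_t=0$ for $t\le t_0$. We take a version that is jointly measurable in $(u,a)$. Set $Y=X$ on $[0,t_0]$, and afterwards
\[
Y_t=X_t-2\zeta_t^+u+\kappa_tu,\qquad \kappa_t=L_t-\int_{t-1}^tL_s\,ds\in[0,L_t].
\]
The term $\kappa_t$ removes the singular drift created by folding. Indeed, let $O_t=\mathrm{Id}-2\cdot\mathbf 1_{\zeta_t>0}\,uu^{\mathsf T}$. Tanaka's formula gives
\[
dY_t=O_t\,dX_t-(L_t-L_{t-1})u\,dt.
\]
As $O_t$ is orthogonal, Lemma~\ref{lem:girsanov} applies with $dB'_t=O_t\,dB_t$ and
\begin{equation}\label{eq:h}
h_t=\int_0^tG(s,t)\,ds-(L_t-L_{t-1})u,\qquad G(s,t)=O_tf(X_t-X_s)-f(Y_t-Y_s).
\end{equation}

\emph{Admissible mirrors.} Suppose that the block is fast. Let $z_1,\dots,z_N$ be the positions of $X$ at the left ends of the intervals that define the $q_i$ in this block, so that $N\le Kn$. Put $D=K^{2d+2}$ and $\lambda=K^{6d+3}$. Call $H=(u,a)$ \emph{admissible} if
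\begin{enumerate}
\item[(i)] $|u-e_1|\le1/(20K^2)$ and $0.7\Delta\le a-a_0\le0.8\Delta$;
\item[(ii)] $L_{t_1}\le D$;
\item[(iii)] every piece $X[i,i+1]$ of the block within distance $D$ of $H$ has $q_i\le D$;
\item[(iv)] $I(H)\le\lambda$.
\end{enumerate}
The mirrors satisfying (i) have measure at least $cnK^{1-2d}$. By the occupation formula, those violating (ii) have measure at most $n/D$. Those violating (iii) have measure at most $\sum(q_i+2D)\mathbf 1_{q_i>D}\le3K^2n/D$. By Lemma~\ref{lem:mirror}, those violating (iv) have measure at most $CnK^{-2d}$. Hence, for large $n$,
\begin{equation}\label{eq:many}
\mu\{H\text{ admissible}\}\ge cnK^{1-2d}.
\end{equation}

Let $H$ be admissible. Within the block, $|X_t\cdot u-X_t\cdot e_1|\le\Delta/20$ by \eqref{eq:cs} and (i). It follows that $X$ hits $H$, that $0<a\le Kn$, and that $\zeta_t\le0.35\Delta$. Since $Y_t\cdot u=a-|\zeta_t|+\kappa_t$, we obtain
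\begin{equation}\label{eq:top}
\max_{t_0\le t\le t_1}Y_t\cdot u\in[a,a+D].
\end{equation}

\emph{The cost of folding.} If $\kappa_t\ne0$, then $X$ has visited $H$ during $[t-1,t]\cap[t_0,t_1]$, and (iii) gives $|\zeta_t|\le2D$.

Let $t_0\le s\le t$. If $O_s=O_t$ and $\kappa_s=\kappa_t=0$, then $G(s,t)=0$, because $f$ commutes with orthogonal maps. Otherwise, either $H$ separates $X_s$ from $X_t$, or one of them is within $2D$ of $H$. In both cases $|X_t-X_s|\ge|RX_t-X_s|-4D$. Also, $|Y_t-Y_s|$ is within $D$ of either $|X_t-X_s|$ or $|RX_t-X_s|$. As $|f|\le C\psi$, we conclude that
\[
|G(s,t)|\le CD^{d+1}\psi(RX_t-X_s).
\]
Each interval represented by a point $z_k$ has duration at most $1$, so
\[
\int_{t_0}^{t_1}\Big(\int_{t_0}^{t}|G(s,t)|\,ds\Big)^2dt\le CD^{2d+2}\sum_k\Big(\sum_l\psi(Rz_k-z_l)\Big)^2\le CD^{2d+2}\lambda^2.
\]

Now let $s<t_0$. If $\zeta_t\le0$ and $\kappa_t=0$, then $G(s,t)=0$. Otherwise $|\zeta_t|\le0.35\Delta$, and the first coordinates of both $X_t$ and $Y_t$ are at least
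\[
a-|\zeta_t|-\Delta/20\ge a_0+0.3\Delta.
\]
Since $|f(x)|\le C|x|^{-6}$, the times $s<t_0$ contribute at most $Cn^4(K/n)^6\le1/n$ to $|h_t|$. Finally, $\int(L_t-L_{t-1})^2dt\le D^2$. Inserting these bounds in \eqref{eq:h} gives
\[
\int_{t_0}^{t_1}|h_t|^2dt\le M:=CK^{4d^2+20d+10}.
\]
For $d\ge3$ we have $4d^2+20d+10<12d^2$, and so $M=o(\log n)$.

\emph{Averaging over mirrors.} By \eqref{eq:many}, \eqref{eq:top} and Lemma~\ref{lem:girsanov},
\[
cnK^{1-2d}\,\PP[\text{fast}]\le e^{M/2}\int_{0<a\le Kn}\PP\Big[\max_{t_0\le t\le t_1}X_t\cdot u\in[a,a+D]\Big]^{1/2}d\mu.
\]
For fixed $u$, the probability on the right has integral $D$ over $a\in\R$. By the Cauchy--Schwarz inequality, the right-hand side is at most $e^{M/2}\sqrt{KnD}$. Hence $\PP[\text{fast}]\le n^{-1/2+o(1)}$.
\end{proof}

\subsection{Proof of the bound for the polymer}

\begin{proof}[Proof of Theorem~\ref{thm:polymer}]
Let $n=\lceil T^{1/4}\rceil$ and divide $[0,n^4]$ into $n^3$ blocks. Put $l=\lceil n^3/K^2\rceil$. By Lemma~\ref{lem:fast}, the probability that at least $l$ blocks are fast is at most
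\[
\binom{n^3}{l}n^{-l/3}\le(eK^2n^{-1/3})^l\le e^{-l}.
\]
Suppose that fewer than $l$ blocks are fast and that $\sum_{i<n^4}q_i^2\le An^4$. By \eqref{eq:cs}, a fast block has $\Delta\le Kn$, and a block with $E>K^2n$ has $\Delta\le E/K$. Every other block has $\Delta\le n/K$. Summing over the blocks,
\[
\max_{t\le n^4}X_t\cdot e_1\le(A+2)n^4/K.
\]
By Lemma~\ref{lem:energy}, this inequality fails with probability at most $e^{-l}+2e^{-n^4}$. The same holds in each of the $2d$ coordinate directions, and the theorem follows.
\end{proof}

\section{Displacement of the true self-avoiding walk}

In this section $d\ge2$, and $\eps$ is a sufficiently small negative power of two. Constants do not depend on $\eps$. The scales $r,m,g,g'$ are powers of two, and we always assume $m\ge\eps^{-10}r$. Put
\[
U(g)=\max\Big\{\eps^{-1},\ \log g,\ \max_{g'\le g}\log\frac1{W(g')}\Big\}.
\]
By \eqref{eq:double}, $U(2g)\le2U(g)$. In particular, for every positive integer $k$,
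\begin{equation}\label{eq:U}
U(\eps^{-k}g)\le U(g)^{k+1}.
\end{equation}

\subsection{Good times}

\begin{definition}
A time $t\ge m$ is \emph{$(r,m)$-good} if
\begin{enumerate}
\item[(a)] $(S_t-S_{t-s})\cdot e_1\ge\eps s$ for all $0\le s\le t$;
\item[(b)] for some $v\in\R^d$ we have $|S_{t+s}-S_t-sv|\le\eps^3|s|+r$ for all $|s|\le m$;
\item[(c)] at most $\eps^{-2}$ times $s\in[t,t+m]$ satisfy $0\le(S_s-S_t)\cdot e_1\le2$.
\end{enumerate}
The pair $(r,m)$ is \emph{persistent} if there are $t\ge m$ and a history $(S_0,\dots,S_t)$ given which the expected number of good times in $[t,t+m)$ exceeds $\eps m/10$.
\end{definition}

The next lemma is deterministic. It combines the record argument of Pliss \cite{Pl} with the usual energy increment.

\begin{lemma}\label{lem:good}
Let $M=\eps^{-10}$ and $r_1=4$. Suppose that $m_j\ge\eps^{-10}r_j$ and $r_{j+1}=\eps^{-3}m_j$ for $j\le M$, and let $n$ be a multiple of $r_{M+1}$. If $\max_{t\le n}S_t\cdot e_1\ge2\eps n$, then for some $j\le M$ at least $\eps n/2$ times $t<n$ are $(r_j,m_j)$-good.
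\end{lemma}

\begin{proof}
The sequence $S_t\cdot e_1-\eps t$ reaches $\eps n$ and has increments at most $1$. So it has at least $\eps n$ strict record times. These satisfy (a), and $S_t\cdot e_1$ takes distinct values at them. At most $C\eps^2n$ integers $a$ have more than $\eps^{-2}$ visits to $\{a\le x_1\le a+2\}$ by time $n$. We discard the record times at these levels.

Divide $[0,n)$ into intervals of length $r_j/4$, and let $v_j(t)$ be the average increment of $S$ over the interval containing $t$. The partitions are nested, so the functions $v_j-v_{j+1}$ are orthogonal and $\sum_j\sum_t|v_j(t)-v_{j+1}(t)|^2\le n$. Hence some $j\le M$ satisfies
\[
\sum_t|v_j(t)-v_{j+1}(t)|\le\eps^5n.
\]
By the Hardy--Littlewood maximal inequality, at most $C\eps^2n$ times are the endpoint of an interval on which the average of $|v_j-v_{j+1}|$ exceeds $\eps^3$. Discard these, and also the at most $C\eps^3n$ times within $m_j$ of a multiple of $r_{j+1}/4$.

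At least $\eps n/2$ record times remain, and they satisfy (c). Over any interval, the increment of $S$ differs from the sum of $v_j$ by at most $r_j$. The remaining times therefore satisfy (b), with $v=v_{j+1}(t)$.
\end{proof}

\subsection{Construction of rods}

Given $(r,m)$, put $h=\eps^{-4}r$ and $m'=\eps m/8$.

\begin{definition}
A \emph{rod} is a path from $0$ consisting of an $h$-wire, then a path inside $B(0,2h)$, and then $m'$ final steps. All sites after the wire must satisfy $x_1>h$, and the $s$-th final step must end at a site with
\[
x_1\ge h+\eps s/2,\qquad x_2\le h+\eps^3s.
\]
\end{definition}

\begin{lemma}\label{lem:rod}
If $(r,m)$ is persistent, then $S$ begins with a rod with probability at least $\exp(-U(r)^C)$.
\end{lemma}

\begin{proof}
\emph{Removing the past.} There are a time $t$ and a history up to $t$ given which $t$ is good with probability more than $\eps/10$. Translate so that $S_t=0$. By (a), the history lies in $\{x_1\le0\}$. When $t$ is good, (a) and (b) imply $v_1\ge\eps-2\eps^3$. Thus there is a sign $\sigma$ such that
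\begin{equation}\label{eq:forward}
S_{t+s}\cdot e_1\ge\eps s/2-r,\qquad \sigma S_{t+s}\cdot e_2\le\eps^3s+r\qquad(0\le s\le m).
\end{equation}
Put $\rho=2r/\eps$. By \eqref{eq:forward}, the walk stays in $\{x_1\ge1\}$ during $(t+\rho,t+m]$.

Let $\xi=(\xi_0,\dots,\xi_j)$ be its excursions from $\{x_1=0\}$ into $\{x_1\ge1\}$ during $[t,t+m]$, the last one being cut after $m'$ steps. Write $z_i$ for the start of $\xi_i$ and, if $i<j$, write $y_{i+1}$ for its end. By (c), $j<\eps^{-2}$. These $q=2j+1$ \emph{terminals}, and all excursions except the last, lie in $B(0,\rho)$. There are at most $\exp(C\eps^{-2}\log\rho)$ choices for $\sigma$, $j$ and the terminals. Fix the most likely choice on the event that $t$ is good, and let $\Xi$ be the set of tuples $\xi$ that arise with it. By symmetry we may take $\sigma=1$.

Let $w(\xi)$ be the product of the factors of the steps taken from sites with $x_1\ge2$. It depends only on $\xi$. Conditioning successively at the times of these steps shows that the probability of producing $\xi$ is at most $w(\xi)$. Therefore
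\begin{equation}\label{eq:Xi}
\sum_{\xi\in\Xi}w(\xi)\ge\exp(-U(r)^C).
\end{equation}

\emph{Routing.} We connect the terminals inside $\{x_1\le0\}$ by routes made of grid edges. Place one token on each terminal. The tokens move in direction $-e_1$ through consecutive slabs of width $(q+1)g$, for $g=1,2,4,\dots,\rho/2$. In the slab of mesh $g$ we use a translate of $g\Z^d$ in direction $e_1$.

The tokens enter this slab at transversal positions in $g\Z^{d-1}$, which are distinct if $g\ge2$. Give each token a target in $2g\Z^{d-1}$ within distance $Cqg$ of its position. Choose the targets distinct from each other and from all the entry positions. The $i$-th token advances $i$ edges, follows a shortest transversal grid path to its target, and then advances to the far side of the slab. For $g\ge2$ no edge is used twice.

After these slabs, the tokens occupy distinct positions of $\rho\Z^{d-1}$ within distance $Cq\rho$ of the first axis. Add a slab of mesh $\rho$. For $1\le i\le j$, advance the tokens of $y_i$ and $z_i$ by $i$ edges and join them by a shortest transversal grid path. Advance the token of $z_0$ by $j+1$ edges, move it to the first axis, and advance it by one more edge. Finally, advance it by an edge of length $h$, in a slab of its own, to a point $o$.

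We now have routes from $o$ to $z_0$ and from each $y_i$ to $z_i$. They use $Q\le C\eps^{-4}\log\rho$ edges, counted with multiplicity. Apart from the edge at $o$, they lie in $B(0,C\eps^{-3}r)$.

\emph{The weight.} Replace each edge by an arbitrary wire, and interleave the routes with the excursions of some $\xi\in\Xi$. Translate $o$ to the origin. The result is a rod, by \eqref{eq:forward} and because the terminals now lie in $\{x_1\ge h+r\}$. The pieces can be recovered by reading the path from its start: a wire stops on reaching its endpoint, an excursion stops on returning to the hyperplane of the terminals, and the last excursion has fixed length. Different choices thus give disjoint events.

By Lemma~\ref{lem:grid} and the separation into slabs, no inner site of a wire is within distance $1$ of another wire or of an excursion. So the steps from inner sites keep their factors, as do the steps counted in $w(\xi)$. There are at most $3Q+\eps^{-2}$ other steps. Each leads to a site visited at most $Q+\eps^{-2}$ times, by (c) and because a wire visits each site near its ends only once. By \eqref{eq:ell}, the total weight is at least
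\[
e^{-QU(h)}\,e^{-C(Q+\eps^{-2})^2}\sum_{\xi\in\Xi}w(\xi).
\]
The lemma follows from \eqref{eq:U} and \eqref{eq:Xi}.
\end{proof}

\subsection{The recursion}

Rods have two uses. Launched sideways, they limit how long a straight run can last. Placed end to end, they form wires at the next scale.

\begin{lemma}\label{lem:turn}
If $(r,m)$ is persistent, then $\log m\le U(r)^C$.
\end{lemma}

\begin{proof}
Call $t\ge m$ \emph{ready} if (a) holds and, for some sign $\sigma$,
\begin{equation}\label{eq:back}
\sigma(S_{t-s}-S_t)\cdot e_2\le\eps^3s+r\qquad(0\le s\le m).
\end{equation}
This event depends only on the walk up to time $t$, and every good time is ready. Choose $\sigma=1$ if both signs work. A \emph{turn} occurs at a ready time $t$ if the walk continues with an $h$-wire in direction $e_1$, followed by the image of a rod under the isometry $e_1\mapsto\sigma e_2$, $e_2\mapsto e_1$ that fixes the other axes.

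To estimate the probability of a turn, take $S_t=0$ and $\sigma=1$. The past lies in $\{x_1\le0\}$. By Lemma~\ref{lem:grid}, the past and the two initial wires affect each other only in a bounded number of steps, all of which lead to unvisited sites. Every later site $x$ of the continuation satisfies
\[
x_2\ge h+\eps s'/2,\qquad |x|\le3h+s'
\]
for some $0\le s'\le m'$. In particular, it is not adjacent to the first wire. Suppose that it is within distance $1$ of $S_{t-s}$. Then (a) gives $\eps s\le4h+s'$, so that $s\le m$. By \eqref{eq:back},
\[
h+\eps s'/2-1\le\eps^2(4h+s')+r,
\]
which is false for small $\eps$. Thus all other factors are unchanged. By Lemma~\ref{lem:rod} and \eqref{eq:U}, the conditional probability of a turn at a ready time is at least $\exp(-U(r)^C)$.

If a turn occurs at $t$, then $(S_{t+s}-S_t)\cdot e_1\le3h+\eps^3s$ for $0\le s\le m'$. So (a) fails at $t+s$ whenever $4h/\eps\le s\le m'$. It follows that any $m'$ consecutive times contain at most $4h/\eps$ turns, and any $m$ consecutive times contain at most $32h/\eps^2$. Taking expectations given a history that witnesses persistence, we obtain
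\[
\frac{\eps m}{10}\exp(-U(r)^C)\le\frac{32h}{\eps^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:wires}
If $(r,m)$ is persistent, then $U(m)\le U(r)^C$.
\end{lemma}

\begin{proof}
Let $4h\le g\le\eps m'/2$. Stop a rod when it first reaches $\{x_1=g-3\}$, and append three steps in direction $e_1$. This gives a bridge of height $g$ within distance $3g/\eps$ of the first axis. Its endpoint takes at most $(3m)^{d-1}$ values. By Lemmas~\ref{lem:rod} and~\ref{lem:turn}, for one of these values the bridges have total weight at least $\exp(-U(r)^C)$.

Concatenate two such bridges, negating the transversal coordinates of the second. We obtain bridges from $0$ to $2ge_1$ that stay within $6g/\eps$ of the axis and have total weight at least $\exp(-U(r)^C)$.

We now bound $W(g')$ for $g'\le m$. If $g'\le2\eps^{-3}h$, then \eqref{eq:U} suffices. Otherwise, split $[0,g']$ into two end intervals of length $\eps^{-3}h$ and the intervals $[x,2x]$ and $[g'-2x,g'-x]$, where $x$ runs over the powers of two from $\eps^{-3}h$ to $g'/4$. Fill the end intervals with wires. Fill each interval of the second kind with $2\eps^{-2}$ of the bridges just constructed, taking $g=\eps^2x/4$. This value of $g$ is in the permitted range, and $6g/\eps\le x/4$.

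The concatenation is therefore a $g'$-wire. It has at most $C\eps^{-2}\log m$ pieces, so $\log(1/W(g'))\le U(r)^C$ by Lemma~\ref{lem:turn}.
\end{proof}

\begin{corollary}\label{cor:rec}
For every $r$ there is $m\ge\eps^{-10}r$ such that $(r,m)$ is not persistent and $U(m)\le U(r)^C$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:turn}, there is a least $m\ge\eps^{-10}r$ for which $(r,m)$ is not persistent. If $m=\eps^{-10}r$, apply \eqref{eq:U}. Otherwise apply Lemma~\ref{lem:wires} to $(r,m/2)$ and use $U(m)\le2U(m/2)$.
\end{proof}

\subsection{Proof of the bound for the walk}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Choose $\eps$ with $\eps\le(\log\log\log n)^{-1/11}<2\eps$, and let $M=\eps^{-10}$. Starting from $r_1=4$, let $m_j$ be given by Corollary~\ref{cor:rec} for $r=r_j$, and put $r_{j+1}=\eps^{-3}m_j$. Then $U(r_1)=\eps^{-1}$ and $U(r_{j+1})\le U(r_j)^C$. Consequently
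\[
\log\log r_{M+1}\le C^M\log(1/\eps)=(\log\log n)^{o(1)},
\]
and so $r_{M+1}\le n^{1/10}$ for large $n$. Let $n'\in[n,2n]$ be a multiple of $r_{M+1}$.

Fix $j\le M$, and let $Z_i$ be the fraction of $(r_j,m_j)$-good times in $[im_j,(i+1)m_j)$. This variable is determined by the walk up to time $(i+2)m_j$. Since $(r_j,m_j)$ is not persistent, its conditional mean given the walk up to time $im_j$ is at most $\eps/10$. Apply the Azuma--Hoeffding inequality separately to even and odd $i$. It shows that there are at least $\eps n'/2$ good times before $n'$ with probability at most $2\exp(-c\eps^2n'/m_j)$.

By Lemma~\ref{lem:good} and a union bound over $j$,
\[
\PP\Big[\max_{t\le n}S_t\cdot e_1\ge4\eps n\Big]\le2M\exp(-c\eps^2n^{9/10}).
\]
The same bound holds in each of the $2d$ coordinate directions, which proves the theorem.
\end{proof}

\end{document}
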